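\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\R}{\mathbb R}
\newcommand{\cH}{\mathcal H}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cR}{\mathcal R}
\newcommand{\cN}{\mathcal N}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\bo}{\bar\omega}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\mean}{mean}

\title{Touchdown from arbitrarily small vibrations\\ in a wave equation modeling MEMS}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study the undamped wave equation for a membrane attracted by an electrode. In one space dimension, conservation of energy keeps small vibrations about the stable steady state away from the electrode for all time. We prove that this is false in the physical dimension two. We construct a bounded planar domain, smooth except at one boundary point, and a smooth positive permittivity profile such that, at every voltage, every steady state has perturbations that are arbitrarily small in any Sobolev norm and lead to touchdown in finite time. This includes the linearly stable states at arbitrarily small voltage. Moreover, the Baire generic solution touches down in finite or infinite time. The mechanism is a resonant cascade of energy to high frequencies, followed by focusing.
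\end{abstract}

\section{Introduction}

A basic microelectromechanical system (MEMS) is a clamped membrane held over a grounded electrode. If the membrane occupies a bounded domain $\Omega\subset\R^2$ and damping is ignored, its deflection solves
\begin{equation}\label{eq:mems}
U_{tt}-\Delta U+\frac{\lambda f(x)}{(1+U)^2}=0\quad\text{in }\Omega,\qquad U=0\quad\text{on }\partial\Omega .
\end{equation}
Here $\lambda>0$ measures the voltage and $0\le f\le1$ is the permittivity profile; see \cite{PB,LW}. The electrode lies at $U=-1$. A solution \emph{touches down} at the time $T<\infty$ if it exists on $[0,T)$ and $\inf(1+U)=0$ over $[0,T)\times\Omega$.

Below the pull-in voltage the equation has a linearly stable steady state \cite{GG}, and the first question about the dynamics is whether small vibrations about it are safe. In dimension one they are. The energy controls the supremum norm, so the steady state lies in a potential well. Global existence results of this kind go back to Chang and Levine \cite{CL}; see also \cite{KLNT}. Inside the well, Garc\'{\i}a-Azpeitia and Lessard \cite{GL} found infinitely many branches of periodic solutions, which vibrate forever without touchdown. Damping is treated in \cite{Fl,LLZ}, and the shape of the singularity in \cite{KLNT,GHL}.

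In dimension two there is no potential well, because a narrow spike reaches the electrode with arbitrarily little energy. This obstruction has been known since the work of Levine and Smiley \cite{LS} and Smith \cite{Sm}. It does not settle the question for smooth data: the linearized flow preserves the $H^2$ norm up to a constant, so it never turns a small smooth perturbation into such a spike. To our knowledge, it was not known whether the nonlinear flow can. We show that it can.

Let $A=A_\Omega$ be the Dirichlet realization of $-\Delta$, and write $\|\cdot\|$ for the $L^2$ norm. Set
\[
\cH^s=D(A^{s/2})\times D(A^{(s-1)/2}),\qquad \|w\|_s^2=\|A^{s/2}w_0\|^2+\|A^{(s-1)/2}w_1\|^2 .
\]
We call $w=(w_0,w_1)$ a \emph{finite-mode} perturbation if $w_0$ and $w_1$ are finite combinations of eigenfunctions of $A$. A \emph{steady state} is a stationary solution $u\in D(A)$ with $\inf(1+u)>0$. It is \emph{linearly stable} if $A-2\lambda f(1+u)^{-3}$ is positive definite. For a smooth domain $\Omega_1$, we denote by $\lambda_*(\Omega_1)$ the pull-in voltage for $f\equiv1$. Our main result is the following.

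\begin{theorem}\label{thm:main}
Let $\Omega_0\Subset\Omega_1$ be smooth bounded domains in $\R^2$. There are a domain $\Omega_0\subset\Omega\subset\Omega_1$, with boundary smooth except at one point, and a function $f\in C^\infty(\R^2)$, with $0<f\le1$ in $\Omega$ and $f=1$ in $\Omega_0$, such that the following hold.
\begin{enumerate}
\item[(i)] For $0<\lambda<\lambda_*(\Omega_1)$, equation \eqref{eq:mems} has a linearly stable steady state.
\item[(ii)] Let $\lambda>0$ and let $u$ be any steady state. For all $s\ge2$ and $\varepsilon>0$ there is a finite-mode perturbation $w$ with $\|w\|_s<\varepsilon$ such that the solution with data $(u,0)+w$ touches down in finite time.
\item[(iii)] For $\lambda$, $u$ and $s$ as in (ii), consider all data $(U_0,U_1)\in(u,0)+\cH^s$ with $\inf(1+U_0)>0$. For a residual set of them, the infimum of $1+U$ over the lifespan of the solution is zero.
\end{enumerate}
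\end{theorem}

Thus any smooth membrane can be enlarged, as little as one likes, so that no voltage is safe. The domain is obtained by attaching to $\Omega_0$ a sequence of small smooth pieces, which we call \emph{devices}. Each device handles one size of perturbation, and a single device gives the following result for smooth domains.

\begin{theorem}\label{thm:smooth}
Let $\lambda,\varepsilon>0$, let $s\ge2$ be an integer and let $B$ be a disk. There are a smooth domain $\Omega\subset B$, a smooth $f>0$ with $\|f\|_{C^s}<\varepsilon$, a linearly stable steady state $u$, and a finite-mode perturbation $w$ with $\|w\|_s<\varepsilon$, such that the solution with data $(u,0)+w$ touches down in finite time.
\end{theorem}

A device consists of one main room and many resonators, joined by thin tubes. The resonators are tuned so that a prescribed list of three-wave resonances occurs, and no other. When $f$ is small and concentrated near the boundary, the dynamics reduces to a finite system of quadratic differential equations. In this system, energy placed in one low mode climbs a ladder of frequency doublings. It then descends a second ladder and is shared among the first $N$ modes of the main room. Finally the phases of these modes align at one point. The amplitude reached there is governed by $\sum_{k\le N}\theta_k^{-2}$, where $\theta_k$ are the frequencies of the room. This series converges in dimension one and diverges in dimension two.

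Several ideas come from earlier work. The reduction of a cascade to a finite resonant system follows Colliander, Keel, Staffilani, Takaoka and Tao \cite{CKSTT}. Bourgain \cite{Bo} obtained growth of Sobolev norms for a wave equation by modifying the spectrum of the Laplacian, and Tao \cite{Ta} obtained blow-up by engineering a circuit of quadratic interactions in a nonlocal equation. Here the equation is local and the circuit is built from the shape of the domain. Our ladders are finite dyadic models \cite{KP,BFM}. Tuning eigenvalues by a topological argument is a method of Colin de Verdi\`ere \cite{CdV}, and the use of openings of small capacity goes back to Rauch and Taylor \cite{RT}.

The theorems concern specially constructed pairs $(\Omega,f)$. They do not decide stability for $f\equiv1$ or on a fixed smooth domain, nor the fate of the solution with zero initial data.

Section~\ref{sec:linear} collects facts about the Laplacian. Section~\ref{sec:network} studies the resonant system, and Section~\ref{sec:device} realizes it in a device. The two theorems are proved in Section~\ref{sec:proofs}.

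\section{Properties of the linear elliptic operator}\label{sec:linear}

Functions are extended by zero outside their domains.

\subsection{Pointwise bounds and the Cauchy problem}

\begin{lemma}\label{lem:heat}
Let $\Omega\subset\R^2$ be bounded and open, $v\in D(A)$, and $h\in L^2$ with $h\ge-c$, where $c\geq0$. Then
\[
v\ge-c-3\|v-h\|^{1/2}\|Av\|^{1/2},\qquad \|v\|_\infty\le3\|v\|^{1/2}\|Av\|^{1/2}.
\]
\end{lemma}

\begin{proof}
The kernel of $e^{-tA}$ lies between zero and the free heat kernel. Hence $e^{-tA}h\ge-c$ and $\|e^{-tA}\|_{L^2\to L^\infty}\le t^{-1/2}$. Write $v=e^{-tA}h+e^{-tA}(v-h)+\int_0^te^{-\tau A}Av\,d\tau$ and optimize in $t$. For the second bound, take $h=0$ and apply the first to $\pm v$.
\end{proof}

For $0<\delta\le1/2$, fix a smooth function $F_\delta$ that vanishes for $U\le-1$ and equals $(1+U)^{-2}$ for $U\ge-1+\delta$. The \emph{truncated equation} $U_{tt}+AU+\lambda fF_\delta(U)=0$ is globally well posed in $\cH^1$ and preserves $\cH^2$ \cite{Se}. Apply the energy estimate to $U$ and to $U_t$. This bounds the $\cH^2$ norm on a finite time interval in terms of the length of the interval, the norm of the data, $\delta$, $\|\lambda f\|_\infty$ and $|\Omega|$. By Lemma~\ref{lem:heat}, the solution depends continuously on $t$ and on the data, with values in $L^\infty$. It follows that \eqref{eq:mems} has a unique maximal solution for data in $\cH^2$ with $\inf(1+U_0)>0$, and that this solution is global unless it touches down.

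\subsection{Narrow openings}

\begin{lemma}\label{lem:open}
Let $\Omega'\subset\Omega$ be open subsets of a fixed disk. Assume that $\Omega\setminus\Omega'$ is a null set covered by a fixed number of disks of radius $\eta$. Let $\Pi$ be the orthogonal projection of $H_0^1(\Omega)$ onto $H_0^1(\Omega')$. As $\eta\to0$, uniformly in $\Omega$ and $\Omega'$,
\[
\|A_\Omega^{-1}-A_{\Omega'}^{-1}\|_{L^2\to H^1}\to0,\qquad \|1-\Pi\|_{H_0^1\to L^2}\to0 .
\]
\end{lemma}

\begin{proof}
Take a logarithmic cutoff $0\le\psi\le1$ that equals one near the small disks and has $\|\psi\|_{H^1}\to0$. Let $v=A_\Omega^{-1}h$. Then $A_{\Omega'}^{-1}h=\Pi v$ and $(1-\psi)v\in H_0^1(\Omega')$. Since $\|v\|_\infty\le C\|h\|$,
\[
\|\nabla(v-\Pi v)\|^2\le\|\nabla(\psi v)\|^2=\int h\psi^2v+\int v^2|\nabla\psi|^2=o(1)\|h\|^2 .
\]
The second limit follows from $\langle(1-\Pi)\phi,h\rangle=\langle\nabla\phi,\nabla(v-\Pi v)\rangle$ for $\phi\in H_0^1(\Omega)$.
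\end{proof}

In particular $\|\chi(A_\Omega)-\chi(A_{\Omega'})\|\to0$ for every continuous $\chi$ with compact support.

To \emph{join two smooth domains by a tube of width $\eta$} means to add a thin strip along an arc connecting their boundaries, and to round the corners by adding small fillets. The result is smooth, and the two openings lie in disks of radius $\eta$. The area of the tube tends to zero with $\eta$, so its first eigenvalue tends to infinity. By Lemma~\ref{lem:open}, the eigenvalues and the simple eigenfunctions converge to those of the disjoint union. By elliptic regularity the eigenfunctions converge in $C^1$, up to the boundary, away from the openings.

\subsection{A room with independent frequencies}

The \emph{frequencies} of a domain are the square roots of its Dirichlet eigenvalues.

\begin{lemma}\label{lem:room}
There is a smooth bounded simply connected domain $D_0\subset\R^2$ whose frequencies $\theta_1<\theta_2<\cdots$ are simple and linearly independent over $\mathbb Q$.
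\end{lemma}

\begin{proof}
We use the genericity theorem of Privat and Sigalotti \cite[Section 2]{PS} in the following form. Let $G$ be a real analytic function of $n$ variables. Suppose that some Lipschitz topological disk has simple first $n$ eigenvalues at which $G\ne0$. Then the same holds for a residual set of smooth topological disks.

Given $c\in\mathbb Z^n\setminus\{0\}$, let $G(\mu)$ be the product of $\sum_k\pm c_k\sqrt{\mu_k}$ over all choices of signs. This is a polynomial. The first $n$ eigenvalues of a thin rectangle are $1+tk^2$, $1\le k\le n$, with $t>0$ small. The functions $t\mapsto\sqrt{1+tk^2}$ have distinct branch points, so they are linearly independent. Hence $G\neq0$ for some such rectangle. Now intersect the residual sets over all $n$ and $c$.
\end{proof}

\section{The resonant network}\label{sec:network}

In this section and the next we fix a disk $B$, an integer $s\ge2$ and $0<\varepsilon<1$.

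\subsection{The frequencies}

Scale $D_0$ so that its closure lies in an open square of side $\ell$, where $B$ contains a closed square of side $4\ell$. Let $\varphi_k$ be its normalized eigenfunctions. Fix an energy $E>0$ with
\begin{equation}\label{eq:E}
8(2\theta_1)^{2s-2}E\le\varepsilon^2 .
\end{equation}
Put $S=\sum_{q\le N}\theta_q^{-2}$ and $L=S^{2/3}$. By Weyl's law $S\to\infty$ as $N\to\infty$, so we can fix $N$ with
\begin{equation}\label{eq:N}
L\ge2,\qquad 3L^{-2}+4\theta_1^2S^{-1/3}\le\tfrac23,\qquad ES^{1/3}\ge128\,|D_0| .
\end{equation}
Choose $\alpha>2L\theta_N$ and $\beta\in(\alpha/2,\alpha)$ such that $1,\alpha,\beta$ are linearly independent over the field generated by all the $\theta_k$. Define integers $j(q)\ge1$ and $I\ge1$ by
\[
L\theta_q\le2^{-j(q)}\alpha<2L\theta_q,\qquad \theta_1\le2^{-I}(\alpha+\beta)<2\theta_1,
\]
and put $K=j(1)$. The set $\cJ$ of \emph{inner modes} consists of the following labels, with nominal frequencies $\bo$.
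\[
\begin{array}{lll}
\text{targets } q & 1\le q\le N & \bo_q=\theta_q\\
\text{idlers } q' & 1\le q\le N & \bo_{q'}=2^{-j(q)}\alpha-\theta_q\\
\text{descending ladder } p_j & 0\le j\le K & \bo_{p_j}=2^{-j}\alpha\\
\text{link } h & & \bo_h=\beta\\
\text{ascending ladder } r_i & 0\le i\le I & \bo_{r_i}=2^{-i}(\alpha+\beta)
\end{array}
\]
The \emph{triads} $(a,b;c)$ are
\begin{equation}\label{eq:triads}
(r_i,r_i;r_{i-1}),\qquad(p_0,h;r_0),\qquad(p_j,p_j;p_{j-1}),\qquad(q,q';p_{j(q)}).
\end{equation}
Let $\cR$ be the set of inner modes other than the targets. For $a\in\cR$, the \emph{resonator} $R_a$ is a copy of $D_0$ scaled by $\theta_1/\bo_a$, so that its lowest frequency is $\bo_a$. The frequencies of $D_0$ and of the resonators that do not belong to inner modes are called \emph{outer}.

\begin{lemma}\label{lem:arith}
The rooms $D_0$ and $R_a$ can be placed in $B$ with disjoint closures. The inner frequencies are distinct, and $\bo_a+\bo_b=\bo_c$ holds only for the triads. No outer frequency, and no sum of two outer frequencies, is an integer combination of inner ones.
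\end{lemma}

\begin{proof}
We have $\bo_{q'}\ge L\theta_q/2$. By \eqref{eq:N}, the squares of the scale factors of all rooms add up to at most
\[
1+\tfrac43+3L^{-2}+4\theta_1^2SL^{-2}\le3 .
\]
Round each factor up to a power of $1/2$. The enclosing squares are then dyadic, with total area at most $12\ell^2$. They can be packed, largest first, in a square of side $4\ell$.

The numbers $\alpha,\beta,\theta_1,\theta_2,\dots$ are independent over $\mathbb Q$, so the inner frequencies are distinct. If some $\theta_q$ occurs in a relation $\bo_a+\bo_b=\bo_c$, it must cancel, which forces $\{a,b\}=\{q,q'\}$. Otherwise, comparing the coefficients of $\alpha$ and $\beta$ gives the first three types in \eqref{eq:triads}.

An outer frequency is either $\theta_k$ with $k>N$, or $\bo_a\theta_k/\theta_1$ with $a\in\cR$ and $k\ge2$. The coefficients of $\alpha$ and $\beta$ in such a $\bo_a$ are nonnegative rationals, not both zero. If a sum of outer frequencies contains one of the second kind, its coefficient of $\alpha$ or of $\beta$ is a positive rational combination of numbers $\theta_k/\theta_1$ with $k\ge2$, and so is irrational. If it contains none, it involves some $\theta_k$ with $k>N$. In neither case is it an integer combination of inner frequencies.
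\end{proof}

Next we choose the final amplitudes of the targets. By averaging over $D_0$, there is $x_*\in D_0$ with
\[
\Gamma:=\sum_{q\le N}\varphi_q(x_*)^2\theta_q^{-2}\ge S/|D_0| .
\]
Put $M=E/(\alpha+\beta)$ and $\rho_q=c\,|\varphi_q(x_*)|\theta_q^{-3/2}$, where $c>0$ is defined by
\begin{equation}\label{eq:rho}
\sum_q2^{-j(q)}\rho_q^2=M/4 .
\end{equation}
The left side is at most $2Lc^2\Gamma/\alpha$ and the right side is at least $E/(8\alpha)$. Thus $c^2\ge E/(16L\Gamma)$. The numbers $\bar B_q=(2/\theta_q)^{1/2}\rho_q|\varphi_q(x_*)|$ therefore satisfy
\[
\sum_q\bar B_q=\sqrt2\,c\,\Gamma\ge\Big(\frac{E\Gamma}{8L}\Big)^{1/2}\ge4,
\]
by \eqref{eq:N}. By Kronecker's theorem and compactness of the torus, there are $T_0,\varrho>0$ such that, for all phases $\phi_q$,
\begin{equation}\label{eq:align}
\min_{0\le t\le T_0}\sum_qB_q\cos(\omega_qt-\phi_q)\le-3\qquad\text{if } |\omega_q-\theta_q|\le\varrho,\ |B_q-\bar B_q|\le\varrho\text{ for all }q .
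\end{equation}

\subsection{The transfer of energy}

Assign a coupling $\gamma_{abc}>0$ to each triad, and consider on $\mathbb C^{\cJ}$ the system
\begin{equation}\label{eq:H}
iz_a'=\partial_{\bar z_a}H,\qquad H=\sum_{\text{triads}}\gamma_{abc}\,(z_az_b\bar z_c+\bar z_a\bar z_bz_c).
\end{equation}
It conserves $\sum\bo_a|z_a|^2$. We look for solutions $z=ix$ with $x$ real. Each triad then contributes $\gamma x_ax_b$ to $x_c'$, $-\gamma x_bx_c$ to $x_a'$, and $-\gamma x_ax_c$ to $x_b'$. When $a=b$, the last two contributions add. We write $\gamma_*$ for the coupling of the link triad $(p_0,h;r_0)$.

Both ladders are described by the following system, in which $\pi_0(t)$ is given and $\pi_{K+1}=0$:
\begin{equation}\label{eq:ladder}
\pi_j'=\gamma_{j+1}\pi_{j+1}^2+\sum_{j(q)=j}\tilde\gamma_qc_q^2-2\gamma_j\pi_j\pi_{j-1}\quad(1\le j\le K),\qquad c_q'=-\tilde\gamma_q\pi_{j(q)}c_q .
\end{equation}
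For the ascending ladder, $K$ is replaced by $I$ and there are no variables $c_q$. Define the \emph{content}
\[
n=\sum_{j\ge1}2^{-j}\pi_j^2+\sum_q2^{-j(q)}c_q^2 .
\]

\begin{lemma}\label{lem:ladder}
Let $\pi_0$ be continuous with $0<\xi\le\pi_0\le C_0$. Solutions of \eqref{eq:ladder} with nonnegative data are global and nonnegative, and
\begin{equation}\label{eq:flux}
n'=-2\gamma_1\pi_1^2\pi_0 .
\end{equation}
Moreover $n(t)\to0$ as $t\to\infty$, uniformly in $\pi_0$, for bounded data and for couplings in compact subsets of $(0,\infty)$.
\end{lemma}

\begin{proof}
The nonnegative cone is invariant, and \eqref{eq:flux} is a telescoping sum. Hence the solution is bounded and $\int_0^\infty\pi_1^2\le C$. Suppose that $\int_0^T\pi_j^2=o(T)$. Then $\int_0^T\pi_j=o(T)$, and integrating the equation for $\pi_j$ gives
\[
\int_0^T\Big(\pi_{j+1}^2+\sum_{j(q)=j}c_q^2\Big)=o(T).
\]
By induction $\int_0^Tn=o(T)$, with the stated uniformity. Since $n$ is nonincreasing, $n(T)\to0$.
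\end{proof}

The two ladders must be run in opposite directions of time. We therefore connect them through a boundary value problem.

\begin{proposition}\label{prop:transfer}
Let $0<\xi^2<M/6$, and let all couplings other than $\gamma_*$ lie in a compact subset of $(0,\infty)$. If $\gamma_*$ is small enough, then \eqref{eq:H} has a solution $ix$ on some interval $[0,T]$ with
\[
\bo_{r_I}x_{r_I}(0)^2\le E,\qquad |x_a(0)|\le2^{K+1}\xi\quad(a\ne r_I),\qquad |x_q(T)|=\rho_q .
\]
\end{proposition}

\begin{proof}
Let $y_*$ solve $y_*'=(M-y_*^2)^{1/2}(2\xi^2+y_*^2)^{1/2}$ with $y_*(0)=0$. Define $\Sigma$ by $y_*(\Sigma)^2=M/2$, and put $T=\Sigma/\gamma_*$.

Let $X,P$ be continuous functions on $[0,T]$ with values in $[\xi,\sqrt{2M}]$. Solve the ascending ladder with driver $X$, starting with only its last variable nonzero and with content $M-2\xi^2$. Call the solution $\hat\pi$ and its content $n_1(t)$. Solve \eqref{eq:ladder} with driver $P(T-\cdot)$, starting from $\pi_j=0$ and $c_q=\rho_q$. Let $n_2(t)$ be its content at time $T-t$. By \eqref{eq:rho}, $n_2$ increases to $n_2(T)=M/4$. Set $Y(t)=\gamma_*\int_0^tXP$ and
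\begin{equation}\label{eq:XP}
\tilde X=[M-n_1-Y^2]^{1/2},\qquad \tilde P=[2\xi^2+Y^2-n_2]^{1/2},
\end{equation}
where $[\,\cdot\,]$ is the projection onto $[\xi^2,2M]$. The map $(X,P)\mapsto(\tilde X,\tilde P)$ is continuous and has equi-Lipschitz image. By Schauder's theorem it has a fixed point.

We claim that the projections are inactive when $\gamma_*$ is small. Put $\sigma=\gamma_*t$. By Lemma~\ref{lem:ladder}, $n_1$ and $n_2$ tend to zero locally uniformly in $\sigma\in(0,\Sigma)$ as $\gamma_*\to0$. Gronwall's inequality then gives $Y\to y_*$ uniformly on $[0,\Sigma]$. Fix $\sigma_0>0$ with $y_*(\sigma_0)^2<\xi^2$ and $y_*(\Sigma-\sigma_0)^2>M/4$. For small $\gamma_*$ we have $Y^2\le2M/3$ throughout, and
\[
Y^2\le\xi^2\ \ (\sigma\le\sigma_0),\quad n_1\le\xi^2\ \ (\sigma\ge\sigma_0),\quad n_2\le\xi^2\ \ (\sigma\le\Sigma-\sigma_0),\quad Y^2\ge M/4\ \ (\sigma\ge\Sigma-\sigma_0).
\]
These bounds place both arguments in \eqref{eq:XP} in $[\xi^2,2M]$, which proves the claim.

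Differentiating \eqref{eq:XP} and using \eqref{eq:flux}, we get
\[
X'=\hat\gamma_1\hat\pi_1^2-\gamma_*PY,\qquad P'=\gamma_*XY-\gamma_1\pi_1(T-t)^2,\qquad Y'=\gamma_*XP,
\]
where $\hat\gamma_1$ is the coupling of $(r_1,r_1;r_0)$. Hence a solution of the real system is given by
\[
x_{r_0}=X,\quad x_{r_i}=\hat\pi_i,\quad x_h=Y,\quad x_{p_0}=-P,\quad x_{p_j}=-\pi_j(T-t),\quad x_q=x_{q'}=-c_q(T-t).
\]
At $t=0$ we have $X^2=2\xi^2$, $P^2\le2\xi^2$, $Y=0$ and $n_2\le\xi^2$. This gives the stated bounds.
\end{proof}

From now on $\xi$ is fixed so small that, by \eqref{eq:E}, these solutions satisfy
\begin{equation}\label{eq:small}
2\sum_a\bo_a^{2s-1}x_a(0)^2\le\varepsilon^2/2,\qquad \sum_a\bo_ax_a^2\le2E .
\end{equation}

\section{Construction of a device}\label{sec:device}

For a smooth domain $D$, a function $0\le g\in C_c^\infty(D)$ and $\kappa>0$, consider
\begin{equation}\label{eq:device}
V_{tt}+A_DV+\kappa g(1+V)^{-2}=0 .
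\end{equation}
For small $\kappa$, the contraction principle gives a steady state $u_D$ with $\|u_D\|_\infty\le1/2$, of size $O(\kappa)$ in every $D(A_D^k)$.

A \emph{test wave} is a smooth solution $\Psi\ge0$ of $\Psi_{tt}=\Delta\Psi$ on $[t_1,t_0]\times D$, compactly supported in $D$, such that $\Psi(t_0)=0$ and $\rho=-\Psi_t(t_0)$ is a probability density. If $U$ solves \eqref{eq:mems} on $[t_1,t_0]$ in a domain containing $D$, then integration by parts gives
\begin{equation}\label{eq:test}
\int\rho\,U(t_0)\le\mathcal L(U):=\int(U_t\Psi-U\Psi_t)(t_1).
\end{equation}
So a solution with $\mathcal L(U)<-1$ touches down no later than $t_0$, whatever $f\ge0$ is. The purpose of this section is to prove the following.

\begin{proposition}\label{prop:device}
There are a smooth domain $D\Subset B$, a function $0\le g\in C_c^\infty(D)$ and $\kappa_0>0$ with the following property. For each $\kappa\in(0,\kappa_0]$ there are a finite-mode perturbation $w$ with $\|w\|_s<\varepsilon$, times $0<t_1<t_0$ and a test wave such that the solution $V$ of \eqref{eq:device} with data $(u_D,0)+w$ satisfies
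\[
\min_{[0,t_1]\times\overline D}V>-1,\qquad \mathcal L(V)<-1 .
\]
\end{proposition}

\subsection{Tuning the domain}

Join each resonator to $D_0$ by a tube, using disjoint arcs in $B$. All tubes have width $\eta$, except the tube of $R_h$, which has width $\eta/\nu$ with $\nu\in\mathbb N$. For each $b\in\cR$ mark a point $y_b\in\partial R_b$ away from the openings. Given a small $\mathbf t\in\R^{\cR}$, deform the domain and the marked points by a diffeomorphism that depends smoothly on $\mathbf t$, dilates a neighborhood of $\overline{R_b}$ by $e^{t_b}$, and is the identity near $\overline{D_0}$.

When $\eta$ and $\mathbf t$ are small, the resulting domain has, for every $\nu$, exactly one frequency $\omega_a$ near each $\bo_a$, counted with multiplicity. Let $e_a$ be its normalized eigenfunction and $N_a$ the inward normal derivative of $e_a$. All other frequencies are again called outer.

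\begin{lemma}\label{lem:tune}
For each small $\eta$ there are parameters $\mathbf t^\nu$, for $\nu$ in an infinite set, and a boundary point $y_0\in\partial D_0$ of all the resulting domains, such that:
\begin{enumerate}
\item[(a)] $\omega_a+\omega_b=\omega_c$ holds exactly for the triads;
\item[(b)] no outer frequency, and no sum of two, equals $\sum_am_a\omega_a$ with integers $m_a$ and $\sum|m_a|\le10$;
\item[(c)] as $\eta\to0$, uniformly in $\nu$, we have $\omega_a\to\bo_a$, $|e_q(x_*)|\to|\varphi_q(x_*)|$ and $e_b(x_*)\to0$ for $b\in\cR$; moreover $N_a(y_b)\to0$ for $a\ne b$, while $N_b(y_b)^2$ has a positive limit;
\item[(d)] with a suitable choice of signs, $N_a(y_0)>0$ for all $a\in\cJ$; as $\nu\to\infty$ we have $N_h(y_0)\to0$, while the other $N_a(y_0)$ have positive limits.
\end{enumerate}
\end{lemma}

\begin{proof}
Impose one equation for each resonator. For $b\in\cR$ not an idler, require $\omega_b-\bo_b=0$. For $b=q'$, require $\omega_{q'}+\omega_q-\bo_{p_{j(q)}}=0$. These equations imply all triad relations. Their left sides are continuous in $\mathbf t$. By Lemma~\ref{lem:open} they converge to $\bo_b(e^{-t_b}-1)$ as $\eta\to0$, uniformly in $\mathbf t$ and $\nu$. The Poincar\'e--Miranda theorem gives a solution $\mathbf t^\nu$ that tends to zero with $\eta$.

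Only frequencies in a bounded range can violate (a) or (b). So these are finitely many open conditions, and they follow from Lemma~\ref{lem:arith}. Part (c) follows from the convergence of the eigenfunctions and Hopf's lemma.

Now fix $\eta$ and pass to a subsequence along which $\mathbf t^\nu$ converges. The limit domain is the disjoint union of a dilate of $R_h$ and a connected smooth domain that contains all other rooms. Up to signs, $e_h$ converges to the ground state of the first component, and each other $e_a$ converges to an eigenfunction of the second. The convergence is in $C^1$ near an arc of $\partial D_0$ away from the openings. By unique continuation, the normal derivative of an eigenfunction of a connected domain has a nowhere dense zero set on this arc. By Baire's theorem we can choose $y_0$ outside all the countably many zero sets involved. This gives (d).
\end{proof}

Let $\chi_0\ge0$ be a nonzero smooth radial function supported in $\{|x|\le1/2\}$, and put $k_m=\int\chi_0(x)(1+x_1)^m\,dx>0$. Define the couplings
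\begin{equation}\label{eq:gamma}
\gamma_{abc}=m_{ab}\,k_3\,(8\omega_a\omega_b\omega_c)^{-1/2}\,(N_aN_bN_c)(y_0),
\end{equation}
where $m_{ab}=3$ if $a=b$ and $m_{ab}=6$ otherwise. We fix $\eta$ small, as required below in applying (c). By (d), we can then fix $\nu$ so large that Proposition~\ref{prop:transfer} applies to these couplings. This defines the domain $D$, the time $T$ and the solution $x$.

\subsection{The permittivity}

The linear part of the force shifts the frequencies, and the shifts are much larger than the three-wave couplings. We arrange that they respect the triad relations exactly.

For $y\in\partial D$ with inward normal $\mathbf n$, let $\chi_{y,d}(x)=\chi_0((x-y-d\mathbf n)/d)$. As $d\to0$,
\begin{equation}\label{eq:moments}
\int\chi_{y,d}\,e_{a_1}\cdots e_{a_m}=k_md^{2+m}\big((N_{a_1}\cdots N_{a_m})(y)+O(d)\big).
\end{equation}
For a small $\mu>0$, set
\[
g=\chi_{y_0,d}+\mu^{-4}\sum_{b\in\cR}v_b\,\chi_{y_b,\mu d},\qquad \sigma_a=\omega_a^{-1}\int g\,e_a^2 .
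\]
We determine the weights $v_b$ from the linear equations
\[
\sigma_b=\Lambda d^4\bo_b\quad(b\in\cR\text{ not an idler}),\qquad \sigma_{q'}+\sigma_q=\Lambda d^4\bo_{p_{j(q)}} .
\]
Divide by $d^4$ and let $d\to0$. By \eqref{eq:moments}, the limit system does not depend on $\mu$. By Lemma~\ref{lem:tune}(c), its matrix is close to a fixed positive diagonal matrix if $\eta$ is small. Hence its solution is positive for a large $\Lambda$, which we fix. For small $d$ we obtain positive weights, whose limits do not depend on $\mu$. Thus $0\le g\in C_c^\infty(D)$ and
\begin{equation}\label{eq:sigma}
\sigma_a+\sigma_b=\sigma_c\qquad\text{for every triad.}
\end{equation}
The added bumps hardly affect the cubic moments, since
\begin{equation}\label{eq:cubic}
\lim_{d\to0}d^{-5}\int g\,e_ae_be_c=k_3(N_aN_bN_c)(y_0)+O(\mu).
\end{equation}
Below, constants may depend on $\mu$, but not on $d$ or $\kappa$. Note that $\|g\|_\infty+\|\nabla g\|\le C$, that $|\supp g|\le Cd^2$, and that $|e_a|\le Cd$ on $\supp g$ for $a\in\cJ$.

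\subsection{The averaged equation}

Put $F=F_{1/2}$ and consider the truncated equation
\begin{equation}\label{eq:trunc}
V_{tt}+A_DV+\kappa gF(V)=0 .
\end{equation}
Let $(\omega_k^2,e_k)$ run over all eigenpairs of $A_D$, and define
\[
z_k=(\omega_k/2)^{1/2}\langle V,e_k\rangle+i(2\omega_k)^{-1/2}\langle V_t,e_k\rangle .
\]
Then $V=\sum(2\omega_k)^{-1/2}(z_k+\bar z_k)e_k$ and $\|(V,V_t)\|_s^2=2\sum\omega_k^{2s-1}|z_k|^2$. The equation becomes
\[
i\dot z_k=\omega_kz_k+\kappa\cN_k(z),\qquad \cN_k(z)=(2\omega_k)^{-1/2}\langle gF(V),e_k\rangle .
\]
The map $\cN$ is bounded and globally Lipschitz on $\ell^2$. Let $\mathcal S(t)z=(e^{-i\omega_kt}z_k)_k$. For each $y\in\ell^2$, the function $t\mapsto\mathcal S(-t)\cN(\mathcal S(t)y)$ is almost periodic. Its mean $\overline{\cN}(y)$ is Lipschitz in $y$. We use the classical averaging principle; compare \cite{HKM}.

\begin{lemma}\label{lem:avg}
Let $y(\tau)$ solve $iy'=\overline{\cN}(y)$, and suppose that $z(0)\to y(0)$ in $\ell^2$ as $\kappa\to0$. Then $z(t)-\mathcal S(t)y(\kappa t)\to0$ in $\ell^2$, uniformly for bounded $\kappa t$.
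\end{lemma}

\begin{proof}
Approximating $y$ by step functions shows that
\[
\int_0^\tau\big(\mathcal S(-\sigma/\kappa)\cN(\mathcal S(\sigma/\kappa)y(\sigma))-\overline{\cN}(y(\sigma))\big)\,d\sigma\to0
\]
locally uniformly in $\tau$. Apply Gronwall's inequality to $\mathcal S(-\tau/\kappa)z(\tau/\kappa)-y(\tau)$.
\end{proof}

Let $y$ be the solution of the averaged equation with $y_a(0)=ix_a(0)$ for $a\in\cJ$, and with zero outer components. Write $\zeta$ for the outer part of $y$.

\begin{lemma}\label{lem:shadow}
For small $d$ and $0\le\tau\le Td^{-5}$, the inner components $y_a$ are bounded and $\|\zeta\|_{\ell^2}\le Cd^6$. Moreover,
\[
\lim_{\mu\to0}\ \limsup_{d\to0}\ \sup_{0\le\tau\le Td^{-5}}\big|\,|y_a(\tau)|-|x_a(d^5\tau)|\,\big|=0\qquad(a\in\cJ).
\]
\end{lemma}

\begin{proof}
We argue as long as $\|\zeta\|_{\ell^2}\le1$ and $\sum_{\cJ}\bo_a|y_a|^2\le3E$. The estimates below and \eqref{eq:small} show that these bounds persist. For fixed $\tau$, put
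\[
W(t)=2\,\mathrm{Re}\sum_{a\in\cJ}(2\omega_a)^{-1/2}y_ae^{-i\omega_at}e_a,\qquad \cZ(t)=\sum_{k\notin\cJ}(2\omega_k)^{-1/2}\zeta_ke^{-i\omega_kt}e_k,\qquad Z=\cZ+\overline{\cZ}.
\]
Then $|W|\le Cd$ on $\supp g$. Since $H^{1/2}(D)\subset L^3(D)$, we also have $\|\cZ\|_{L^3}\le C\|\zeta\|_{\ell^2}$. The averaged equation gives
\[
\frac d{d\tau}\|\zeta\|_{\ell^2}^2=2\,\mathrm{Im}\,\mean_t\int gF(W+Z)\overline{\cZ}.
\]
Expand $F(W+Z)=F(W)+F'(W)Z+O(Z^2)$. The term $F'(W)|\cZ|^2$ is real and drops out. Therefore
\[
\frac d{d\tau}\|\zeta\|_{\ell^2}^2=2\,\mathrm{Im}\,\mean_t\int g\big(F(W)\overline{\cZ}+F'(W)\overline{\cZ}^2\big)+O(\|\zeta\|_{\ell^2}^3).
\]
Replace $F$ and $F'$ by their Taylor polynomials of degree $10$ at zero. The resulting means vanish by Lemma~\ref{lem:tune}(b), and the remainders are $O(d^{11})$ on $\supp g$. Hence
\[
\frac d{d\tau}\|\zeta\|_{\ell^2}\le C\big(d^{11}+\|\zeta\|_{\ell^2}^2\big).
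\]
Since $\zeta(0)=0$, we get $\|\zeta\|_{\ell^2}\le Cd^6$ for $\tau\le Td^{-5}$.

For an inner mode, replacing $\zeta$ by zero changes $\overline{\cN}_a$ by $O(d^6)$. Now use $F(W)=1-2W+3W^2+O(d^3)$. The constant contributes nothing to the mean, and the remainder contributes $O(d^6)$. The linear term contributes $-\sigma_ay_a$, since the inner frequencies are distinct. The quadratic term contributes $\partial_{\bar y_a}\mean_t\int gW^3$. By Lemma~\ref{lem:tune}(a), \eqref{eq:gamma} and \eqref{eq:cubic}, we obtain
\[
iy_a'=-\sigma_ay_a+d^5\partial_{\bar y_a}\tilde H(y)+O(d^6).
\]
Here $\tilde H$ has the form \eqref{eq:H}, and as $d\to0$ its couplings tend to $\gamma_{abc}+O(\mu)$. By \eqref{eq:sigma}, the substitution $y_a=e^{i\sigma_a\tau}\tilde y_a$ removes the first term and preserves the second. In the time $d^5\tau\in[0,T]$, the function $\tilde y$ thus solves \eqref{eq:H} up to an error that vanishes as $d\to0$ and then $\mu\to0$. Gronwall's inequality completes the proof.
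\end{proof}

\subsection{Proof of Proposition~\ref{prop:device}}

Let $w$ be the finite-mode perturbation with coordinates $y(0)$. By \eqref{eq:small}, $\|w\|_s<\varepsilon$ if $\eta$ was taken small. Let $V$ solve \eqref{eq:trunc} with data $(u_D,0)+w$ on $[0,T_\kappa]$, where $T_\kappa=Td^{-5}/\kappa$.

Equation \eqref{eq:trunc} conserves its energy, and $F$ has a bounded primitive. Thus $\|\nabla V\|\le C$, and
\[
\frac d{dt}\|(V,V_t)\|_2\le\kappa\|\nabla(gF(V))\|\le C\kappa .
\]
It follows that $\|A_DV\|\le Cd^{-5}$ on $[0,T_\kappa]$. Let $W(t)$ now denote the inner wave with coefficients $y_a(\kappa t)$. By Lemmas~\ref{lem:avg} and~\ref{lem:shadow}, $\|V-W\|\le Cd^6$ for all $\kappa$ below some $\kappa_0(d)$. Lemma~\ref{lem:heat} then gives
\[
\|V-W\|_\infty\le Cd^{1/2}\qquad\text{on }[0,T_\kappa].
\]
In particular $|V|<1/2$ on $\supp g$ for small $d$. So $V$ also solves \eqref{eq:device}, with the force understood as zero outside $\supp g$.

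Consider the interval $[T_\kappa-T_0,T_\kappa]$. As $\kappa\to0$, the coefficients $y_a(\kappa t)$ become constant on it. By Lemma~\ref{lem:tune}(c) and \eqref{eq:small}, the modes in $\cR$ contribute at most $1/2$ to $|W(t,x_*)|$ if $\eta$ is small. By Lemma~\ref{lem:tune}(c), Lemma~\ref{lem:shadow} and $|x_q(T)|=\rho_q$, the targets satisfy the hypothesis of \eqref{eq:align} if $\eta$, then $\mu$, then $d$ are small. We fix $\mu$ and $d$ accordingly, and decrease $\kappa_0$. For every $\kappa\le\kappa_0$ we then have $V(t,x_*)\le-2$ at some time $t\le T_\kappa$.

We may assume $\varepsilon$ so small that $\min V(0)>-1$; the constant in Lemma~\ref{lem:heat} is uniform for $D\subset B$. Let $t_0>0$ be the first time at which $\min V=-1$, and let $V(t_0,x_0)=-1$. Then $x_0\in D\setminus\supp g$. Choose $t_1\in(0,t_0)$ such that the closed disk with center $x_0$ and radius $2(t_0-t_1)$ lies in $D\setminus\supp g$.

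Since $g\in C_c^\infty(D)$, the time-$t_0$ map of \eqref{eq:trunc} is a local homeomorphism of $\cH^s$. Hence an arbitrarily small change of $w$ in $\cH^s$ achieves $V(t_0,x_0)<-1$. It preserves $\|w\|_s<\varepsilon$, the bound $\min V>-1$ on $[0,t_1]$, and the bound $|V|<1/2$ on $\supp g$ up to time $t_0$. All these conditions are open, so the new $w$ can again be taken finite-mode.

Finally, take a smooth probability density $\rho$, supported near $x_0$, with $\int\rho V(t_0)<-1$. Let $\Psi$ be the free wave in $\R^2$ with $\Psi(t_0)=0$ and $\Psi_t(t_0)=-\rho$. The fundamental solution in the plane is nonnegative, so $\Psi\ge0$ for $t\le t_0$. On $[t_1,t_0]$, $\Psi$ is supported in $D\setminus\supp g$. Thus $\Psi$ is a test wave, and equality holds in \eqref{eq:test} for $V$. Hence $\mathcal L(V)<-1$.\qed

\section{Touchdown near the steady states}\label{sec:proofs}

\subsection{Attaching a device}

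We now show that a device keeps working when it is attached, through narrow openings, to an arbitrary membrane.

Fix an integer $n\ge2$ and a bounded domain $\Omega_1$. Let $B\subset\Omega_1$ be a disk whose first eigenvalue exceeds $n$. Let $D$, $g$, $\kappa$, $w$, $V$, $t_1$, $t_0$ be as in Proposition~\ref{prop:device}, with $\kappa$ so small that
\begin{equation}\label{eq:contr}
4n^3\kappa\|g\|_\infty\|A_D^{-1}\|\le1 .
\end{equation}
Let $\chi\in C_c((1,\infty))$ equal one at the eigenvalues that occur in $w$.

\begin{lemma}\label{lem:attach}
There is $\eta>0$ with the following property. Let $\Omega$ be open, with $D\subset\Omega\subset\Omega_1$, and suppose that $\Omega\cap\partial D$ is covered by two disks of radius $\eta$. Suppose that $0\le\lambda f\le n$ in $\Omega$ and $|\lambda f-\kappa g|\le\eta$ in $D$. Let $u$ be a steady state with $1+u\ge1/n$. Then $\hat w=\chi(A_\Omega)w$ satisfies $\|\hat w\|_s<\varepsilon$, and:
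\begin{enumerate}
\item[(a)] the solution of \eqref{eq:mems} with data $(u,0)+\hat w$ touches down;
\item[(b)] if $\psi$ has $\|\psi\|_2\le n$ and involves only eigenvalues at most $n$, then the solution with data $(u,0)+\psi+\hat w$ has $\inf(1+U)<1/n$ at some time.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\Omega'=\Omega\setminus\partial D$, the disjoint union of $D$ and $\Omega\setminus\overline D$. Below, $o(1)$ tends to zero with $\eta$, uniformly in $\Omega,\lambda,f,u,\psi$.

By Lemma~\ref{lem:open}, $\hat w=w+o(1)$ in $L^2\times L^2$ and $\|\hat w\|_s=\|w\|_s+o(1)$. Choose a continuous $\chi_1$ that equals one on $[0,n]$ and vanishes from the first eigenvalue of $B$ onward. Then $\psi=\chi_1(A_\Omega)\psi=\chi_1(A_{\Omega'})\psi+o(1)$, so $\psi=o(1)$ in $L^2(D)\times L^2(D)$. The same lemma gives
\[
u=-A_D^{-1}\big(\kappa g(1+u)^{-2}\big)+o(1)\quad\text{in }L^2(D).
\]
By \eqref{eq:contr}, it follows that $u=u_D+o(1)$ in $L^2(D)$.

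Fix $\delta>0$ such that $2\delta\le1/n$, and $2\delta\le1+V$ on $[0,t_1]$. Let $U$ solve the equation truncated by $F_\delta$, with data $(u,0)+\psi+\hat w$. It is uniformly bounded in $\cH^2$ on $[0,t_1]$. As in the error analysis of Galerkin methods \cite{Ba}, put $P=\Pi U$ and $Q=U_t$. Testing the equation against $H_0^1(\Omega')$ and using Lemma~\ref{lem:open}, we get
\begin{equation}\label{eq:split}
P_t=Q+o(1),\qquad Q_t+A_{\Omega'}P=-\lambda fF_\delta(P)+o(1),\qquad U=P+o(1),
\end{equation}
with errors in $L^2$. This system splits into one on $D$ and one on $\Omega\setminus\overline D$. The energy estimate in $L^2\times H^{-1}$ yields
\[
(U,U_t)=(V,V_t)+o(1)\quad\text{in }L^2(D)\times H^{-1}(D),\quad 0\le t\le t_1 .
\]
Hence $\mathcal L(U)<-1$ for small $\eta$. If $U>-1+\delta$ on $[0,t_1]$, then $U$ solves \eqref{eq:mems} there, and the solution touches down by \eqref{eq:test}. If not, the solution of \eqref{eq:mems} reaches the level $-1+\delta$. In both cases (b) holds.

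Now let $\psi=0$. The pair $(\Pi u,0)$ also satisfies the first two equations in \eqref{eq:split}, so $U=u+o(1)$ in $L^2(\Omega\setminus\overline D)$ for $t\le t_1$. Thus $U(t)$ is within $o(1)$, in $L^2(\Omega)$, of a function bounded below by $-1+2\delta$. By Lemma~\ref{lem:heat}, $U>-1+\delta$ on $[0,t_1]$. So the first case occurs, which proves (a).
\end{proof}

\subsection{Proof of Theorem~\ref{thm:smooth}}

Shrink $B$ so that its first eigenvalue exceeds $2$. Take $\Omega=D$ from Proposition~\ref{prop:device}, with $n=2$ and $\kappa$ small. Set $f=(\kappa g+\eta')/\lambda$, with a small constant $\eta'>0$. Then $\|f\|_{C^s}<\varepsilon$. The contraction principle gives a steady state with $\|u\|_\infty\le1/2$, and it is linearly stable because $\lambda f$ is small. Lemma~\ref{lem:attach}(a) applies, with $\hat w=w$.\qed

\subsection{Proof of Theorem~\ref{thm:main}}

Choose a point $x_\infty\in\Omega_1\setminus\overline{\Omega_0}$ near $\partial\Omega_0$, and a shortest segment from $\overline{\Omega_0}$ to $x_\infty$. Along it place disks $B_n\Subset\Omega_1\setminus(\overline{\Omega_0}\cup\{x_\infty\})$, $n\ge2$, with disjoint closures, converging to $x_\infty$, and with first eigenvalues larger than $n$. Apply Proposition~\ref{prop:device} in $B_n$ with $s=n$ and $\varepsilon=1/n$ to obtain $D_n$ and $g_n$. Fix $\kappa_n>0$ such that $\|\kappa_ng_n\|_{C^n}\le2^{-n}$, and such that the proposition and \eqref{eq:contr} hold for all $\kappa\le n\kappa_n$.

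For each $\lambda'\in[1/n,n]$, Lemma~\ref{lem:attach} with $\kappa=\lambda'\kappa_n$ gives a tolerance $\eta(\lambda')$. Cover $[1/n,n]$ by finitely many of the intervals
\[
\{\lambda:\ |\lambda-\lambda'|\,\kappa_n\|g_n\|_\infty<\eta(\lambda')/2\},
\]
and let $\eta_n\le1$ be a lower bound for the corresponding tolerances. This number depends only on the $n$-th device.

Join $\Omega_0$ to $D_2$, and each $D_n$ to $D_{n+1}$, by disjoint tubes in $\Omega_1$ that accumulate only at $x_\infty$. Take both tubes that meet $D_n$ of width at most $\eta_n$. The union is a domain $\Omega$ whose boundary is smooth except at $x_\infty$. By a partition of unity, choose $f_0\in C^\infty(\R^2)$ such that $0<f_0\le1$ away from $x_\infty$, $f_0=1$ on $\Omega_0$, and $f_0\le\eta_n/(2n)$ on $B_n$. Put
\[
f=f_0+\sum_{n\ge2}\kappa_ng_n .
\]
Then $f$ is smooth and $0<f\le1$ in $\Omega$.

(i) Let $\lambda<\lambda_*(\Omega_1)$. The problem on $\Omega_1$ with permittivity one has a linearly stable steady state $u_1$ \cite{GG}. Starting from $u^0=0$, define $u^{k+1}=-A_\Omega^{-1}(\lambda f(1+u^k)^{-2})$. By the maximum principle, this sequence decreases and stays above $u_1$. Its limit $u\ge u_1$ is a steady state. It is linearly stable because $f(1+u)^{-3}\le(1+u_1)^{-3}$ and $H_0^1(\Omega)\subset H_0^1(\Omega_1)$.

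(ii) Fix $\lambda$, $u$ and $s$. For all large $n$ we have $n\ge s$, $\lambda\in[1/n,n]$ and $1+u\ge1/n$. So Lemma~\ref{lem:attach} applies to $D_n$, with one of the finitely many values $\lambda'$ chosen above. It gives a finite-mode perturbation $\hat w_n$ that leads to touchdown. Since $\hat w_n$ involves only eigenvalues larger than one, $\|\hat w_n\|_s\le\|\hat w_n\|_n<1/n$.

(iii) The admissible data form an open subset of $(u,0)+\cH^s$, hence a Baire space. Let $\mathcal O_k$ be the set of those whose solution has $\inf(1+U)<1/k$ at some time. This set is open by continuous dependence. Let $\psi$ be a finite-mode perturbation with $(u,0)+\psi$ admissible. By Lemma~\ref{lem:attach}(b), $(u,0)+\psi+\hat w_n\in\mathcal O_k$ for all large $n$. Since $\hat w_n\to0$ and finite-mode perturbations are dense, $\mathcal O_k$ is dense. The intersection of the sets $\mathcal O_k$ is the required residual set.\qed

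\section{Conclusion}

The absence of a potential well for the two-dimensional MEMS equation reflects a real instability. On the membrane of Theorem~\ref{thm:main}, the steady state is linearly stable at small voltage, yet arbitrarily small smooth vibrations end in touchdown. Consequently, no theorem of global existence for small data can cover all bounded planar domains and smooth permittivity profiles. The proof builds a finite network of resonances into the domain, moves the energy across many scales through this network, and uses the divergence of $\sum\theta_k^{-2}$ to focus it.

Three questions remain open.
\begin{enumerate}
\item Can the same instability occur on one smooth domain, or with $f\equiv1$? Our proof uses the smallness of $f$ to justify averaging, and infinitely many narrow openings to separate the devices.
\item Can the solution with zero initial data touch down for arbitrarily small voltages? In that problem the initial perturbation is determined by $f$ and cannot be prepared separately.
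\item On the membrane of Theorem~\ref{thm:main}, does the generic solution touch down in finite time? Part (iii) allows the possibility that it only approaches the electrode along a sequence of times tending to infinity.
\end{enumerate}

\end{document}
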